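\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\gen}[1]{\langle #1\rangle}

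\title{Mutations of NCCRs of cones over del Pezzo manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mutation produces new non-commutative crepant resolutions (NCCRs) from a given one. For terminal Gorenstein threefold singularities it produces all of them, by work of Iyama and Wemyss. We prove that it also does so for the cone over any del Pezzo manifold of dimension at least three, and hence for every terminal Gorenstein cone over a smooth threefold. This covers the cone over $\Gr(2,5)$ and the singularities underlying the standard flop and the Mukai flop of $\PP^2$.

We also classify the modifying modules over these cones. In degree at least five they correspond to the parts of geometric helices on a surface section that are fixed by a symmetric group, and each of them is a direct summand of a module giving an NCCR.
\end{abstract}

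\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $R$ be a complete local normal Gorenstein domain. A non-zero finitely generated reflexive $R$-module $M$ is \emph{modifying} if $\End_R(M)$ is a Cohen--Macaulay $R$-module. If $\End_R(M)$ also has finite global dimension, it is a \emph{non-commutative crepant resolution} (\emph{NCCR}) of $R$ \cite{VdB}. The \emph{mutations} of Iyama and Wemyss \cite{IW} exchange one indecomposable summand of $M$ for another and send NCCRs to NCCRs. They play the role of flops, and a basic problem is to decide for which $R$ they connect all NCCRs.

We solve this problem for cones over del Pezzo manifolds. Thus let $X$ be a smooth complex projective variety of dimension $n\geq 3$ with an ample divisor $H$ such that $-K_X=(n-1)H$. We write $d=H^n$ for its degree and $\rho$ for its Picard number. The completion $\widehat{R_X}$ of $R_X=\bigoplus_{j\geq0}H^0(X,\cO(jH))$ is an isolated terminal Gorenstein singularity of dimension $n+1$.

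If $d\leq4$ then $\widehat{R_X}$ is a complete intersection. By \v Cesnavi\v cius's theorem \cite{Ce} all its modifying modules are free, so there is no NCCR. For $d\geq5$ let $S\subset X$ be a general linear section of dimension two. This is a del Pezzo surface, and $\Pic X\subset\Pic S$. Our first theorem describes the modifying modules in terms of the geometric helices on $S$ (see \S\ref{sec:helices}).

\begin{theorem}[Theorem \ref{thm:classification}]\label{intro:classification}
Assume $d\geq5$. Restriction to $S$ gives a bijection between
\begin{enumerate}
\item modifying $\widehat{R_X}$-modules, up to additive closure, and
\item non-empty sets of exceptional bundles on $S$, each taken up to twisting by powers of $\omega_S$, which lie in a common geometric helix and have first Chern class in $\Pic X$.
\end{enumerate}
NCCRs correspond to the sets with $\rho+1$ elements. Every modifying module is a direct summand of a module giving an NCCR.
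\end{theorem}

Our main theorem is the following.

\begin{theorem}[Theorem \ref{thm:connected}]\label{intro:connected}
Let $X$ be a del Pezzo manifold of dimension at least three. Any two modules giving NCCRs of $\widehat{R_X}$ are connected, up to additive closure, by a sequence of mutations at indecomposable summands.
\end{theorem}

No assumption is made on the ranks or the depths of the summands. The statement is about modules, and not only about their endomorphism rings: tensoring with an element of the class group is itself a composition of mutations. As usual, it follows that all the NCCRs are derived equivalent. In dimension four we obtain:

\begin{corollary}[Corollary \ref{cor:four}]
Let $R$ be the completed cone over a smooth polarised threefold. If $R$ is Gorenstein and terminal, then all NCCRs of $R$ are connected by mutations.
\end{corollary}

\subsection{Method of proof}
A modifying module is rigid, hence gradable, and so comes from a vector bundle on $X$. Whether a bundle on $X$ gives a modifying module can be tested on $S$. However, an NCCR never restricts to an NCCR, because it has too few summands.

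We control the missing summands by a group $G\subset\Aut(S)$ whose invariants in $\Pic S$ are exactly $\Pic X$. The argument has three steps.
\begin{itemize}
\item The restriction of a modifying module can be completed to a $G$-invariant geometric helix (Proposition \ref{prop:completion}).
\item Up to twist, an invariant helix consists of $\rho+1$ fixed bundles and a single further orbit (Lemma \ref{lem:orbits}). The arrows between a fixed bundle and this orbit all point the same way. According to their direction, the mutation at that bundle lifts to a left or to a right mutation on $X$ (Proposition \ref{prop:lifting}).
\item By a theorem of Nordskova and Van den Bergh \cite{NV}, mutations of whole blocks reduce every helix to one with very small ranks. Such mutations preserve invariance, and the invariant helices that remain can be treated by hand (\S\ref{sec:small}).
\end{itemize}

\subsection{Context}
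Most known results of this kind concern dimension three. The terminal case is due to Iyama and Wemyss \cite{IW2,We}. Cones over del Pezzo surfaces were treated by Nordskova and Van den Bergh \cite{NV} and by Bousseau \cite{Bo}, building on \cite{BS}. Besides the reduction theorem, we take from \cite{NV} the technique of combining the gradability of rigid modules \cite{KMV} with the splitting theorem of Kuleshov and Orlov \cite{KO}.

In higher dimension, particular families of NCCRs have been related by mutations. This was done by Hara for minimal nilpotent orbit closures of type A \cite{Ha}, by Higashitani and Nakajima for Segre products \cite{HN}, and by Hara and Hirano for quasi-symmetric representations \cite{HH}. For $d=8$ our singularity is $\CC^4/\{\pm1\}$, whose rigid Cohen--Macaulay modules were classified by Iyama and Yoshino \cite{IY} (see also \cite{KMV}). Reduction of NCCRs modulo a regular sequence has been studied by Enomoto \cite{En}, in a setting where left and right mutations agree. For our cones they differ in general.

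Our method needs the surface section to be a del Pezzo surface. In particular it says nothing about anticanonical cones over Fano threefolds, which are not terminal.

\section{Notation and conventions}
We work over $\CC$. Except in Theorem \ref{thm:connected} and Corollary \ref{cor:four} we assume $d\geq5$, so that $H$ is very ample and $R_X$ is generated in degree one. We fix a chain of smooth hyperplane sections
\[
X=X_n\supset X_{n-1}\supset\dots\supset X_2=S\supset X_1=C
\]
and write $F(j)=F\otimes\cO(jH)$. Thus $\omega_S=\cO_S(-1)$, and $C$ is an elliptic curve. The slope of a bundle $F$ on $S$ is $\mu(F)=c_1(F)\cdot H/\rk F$, so $\mu(F(1))=\mu(F)+d$.

For a vector bundle $F$ we let $\gen F$ be the additive closure of $\{F(j)\}_{j\in\ZZ}$. The \emph{members} of $F$ are the indecomposable objects of $\gen F$, taken up to isomorphism and twist.

\section{Preliminaries on modifying modules and helices}

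\subsection{Modifying bundles}
In this subsection and the next, $Y$ is either $X$ or $S$. A bundle $W$ on a polarised variety is \emph{ACM} if all its twists have cohomology only in degree zero and in the top degree. We call a non-zero bundle $F$ on $Y$ \emph{modifying} if $F^\vee\otimes F$ is ACM. We write $M(F)$ for the completion of $\bigoplus_jH^0(Y,F(j))$.

\begin{proposition}\label{prop:dictionary}
The module $M(F)$ is modifying if and only if $F$ is. Every modifying $\widehat{R_Y}$-module has this form, and the members of $F$ correspond bijectively to the isomorphism classes of indecomposable summands of $M(F)$.
\end{proposition}

\begin{proof}
The first claim follows from $\End(M(F))=M(F^\vee\otimes F)$ and the comparison of local and sheaf cohomology.

Let $M$ be modifying and let $U$ be the punctured spectrum, which is regular. Then $\End(M)$ is locally free on $U$, and hence so is $M$ by \cite[Theorem 4.4]{AG}. An extension of reflexive modules splits if it splits on $U$. So $\Ext^1(M,M)$ embeds in $H^1(U,\mathcal End(M))$, which vanishes because $\End(M)$ has depth at least three. By \cite[Proposition 6.1]{KMV} a finitely generated module without self-extensions is the completion of a graded module. This graded module is reflexive and locally free away from the vertex, so it comes from a bundle on $Y$.

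For the last claim, indecomposable graded modules have indecomposable completions, and these determine them up to shift \cite{AR}.
\end{proof}

We say that $F$ is an \emph{NCCR bundle} if $\End(M(F))$ is an NCCR. The next lemma is standard (see \cite[\S4]{IW}).

\begin{lemma}\label{lem:maximal}
If $F$ is an NCCR bundle and $F\oplus E$ is modifying, then $E\in\gen F$.
\end{lemma}

\begin{proof}
The $\End(M(F))$-module $\Hom(M(F),M(E))$ is Cohen--Macaulay of finite projective dimension, hence projective. So $M(E)\in\add M(F)$.
\end{proof}

\subsection{Mutations}\label{sec:mutations}
Let $F=N\oplus A$ be modifying, where $N\neq0$ and $A$ have no common member. A map $N'\to A$ with $N'\in\gen N$ is a \emph{right approximation} if every map from an object of $\gen N$ to $A$ factors through it. Such maps exist and are surjective. The \emph{right mutation} of $F$ at $A$ is $N\oplus\ker(N'\to A)$. Dually, the \emph{left mutation} replaces $A$ by the cokernel of a left approximation $A\to N'$. The members of the mutated bundle do not depend on the chosen approximation.

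Under $F\mapsto M(F)$ these are the mutations of \cite[\S6]{IW}. It is shown there that left and right mutations are mutually inverse, and that they turn NCCRs into derived equivalent NCCRs. In particular they preserve the number of members of an NCCR bundle.

We say that two NCCR bundles are \emph{connected} if a sequence of mutations at single members turns the first into a bundle with the same members as the second. We will often use the following obvious criterion and its dual.

\begin{remark}\label{rem:criterion}
Let $0\to A'\to N'\to A\to0$ be exact with $N'\in\gen N$. If $\Ext^1(N(j),A')=0$ for all $j$, then $N'\to A$ is a right approximation. This applies in particular when $N\oplus A'$ is modifying.
\end{remark}

\subsection{Geometric helices}\label{sec:helices}
We use the following classical facts about the del Pezzo surface $S$.

\begin{theorem}[see \cite{KO}]\label{thm:KO}\leavevmode
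\begin{enumerate}
\item A bundle $F$ with $\Ext^1(F,F)=0$ is a direct sum of exceptional bundles.
\item An exceptional bundle is determined by its rank and first Chern class. Its restriction to $C$ is simple, hence stable.
\item If $(E,F)$ is an exceptional pair of bundles and $\mu(E)\leq\mu(F)$, then $\Ext^1(E,F)=0$.
\end{enumerate}
\end{theorem}

Let $(E_1,\dots,E_m)$ be a full exceptional collection of bundles on $S$ with
\[
\mu(E_1)\leq\dots\leq\mu(E_m)\leq\mu(E_1)+d.
\]
The twists of the $E_i$ form a \emph{geometric helix} in the sense of \cite{BS}. We will simply say that a bundle $P$ is a \emph{helix} if $\gen P=\gen{\bigoplus_iE_i}$ for such a collection, and we identify helices with the same members. The representatives of the members with slopes in $[0,d)$ give a basis of $K_0(S)$.

\begin{theorem}[{\cite[\S7]{VdB}, \cite[\S5]{NV}}]\label{thm:helix}
A bundle on $S$ is an NCCR bundle if and only if it is a helix.
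\end{theorem}

In \cite{NV} the ``only if'' part is formulated for the endomorphism algebra, but its proof identifies the module.

The \emph{quiver} of a helix $P$ is the quiver of $\End(M(P))$. Its vertices are the members, and its arrows are given by irreducible maps in $\gen P$. A \emph{block} is the set of all members with a given slope modulo $d$. The quiver has no loops and no $2$-cycles \cite[Proposition 7.5]{BS}, and no arrows inside a block \cite[\S7]{NV}.

Since there are no loops, the minimal right approximation of a member $A$ by the other members involves exactly the sources of the arrows ending at $A$. The dual statement holds for left approximations. Because $\widehat{R_S}$ has dimension three, the left and right mutations of $P$ at $A$ agree \cite[Theorem 1.25]{IW}. So we may speak of \emph{the} mutation at $A$, and it is an involution.

Let $A'$ denote the member that replaces $A$. If $J$ is a subset of a block, then the minimal approximation of $A\in J$ involves no member of that block. Hence the right mutation of $P$ at $\bigoplus_{A\in J}A$ is a helix $P_J$ in which each $A\in J$ is replaced by $A'$. By Remark \ref{rem:criterion}, $P_J$ is the mutation of $P_{J\setminus\{A\}}$ at $A$. If $J$ is a whole block we call $P_J$ a \emph{block mutation} of $P$.

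\begin{theorem}[Nordskova--Van den Bergh]\label{thm:NV}
Every helix on $S$ can be transformed by block mutations into a helix of the following form.
\begin{enumerate}
\item If $d\geq6$, all members are line bundles.
\item If $d=5$, either every block has at most four members, or there are three blocks, consisting of a line bundle, a bundle of rank two, and five line bundles.
\end{enumerate}
\end{theorem}

This is the reduction in the proof of \cite[Theorem 11.2]{NV}, combined with \cite[Theorem 13.1]{NV} and the lists in \cite[\S12]{NV}, whose derivation is partly computer-assisted. The mutations there are written in terms of exceptional collections. They agree with ours, since a member of a helix has at most one replacement (see \cite[\S5]{IR}).

\section{Restriction to the surface section}

\subsection{Restricting modifying bundles}

\begin{lemma}\label{lem:ACM}
A bundle $W$ on $X$ is ACM if and only if $W|_S$ is. In that case $H^0(X,W(j))\to H^0(S,W(j))$ is surjective for all $j$.
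\end{lemma}

\begin{proof}
It is enough to compare $X_m$ and $X_{m-1}$ for $m\geq3$. The ``only if'' part and the surjectivity follow from the restriction sequence. Assume that $W$ is ACM on $X_{m-1}$. Then
\[
H^i(X_m,W(j-1))\to H^i(X_m,W(j))
\]
is surjective for $1\leq i\leq m-2$ and injective for $2\leq i\leq m-1$. For $0<i<m$ these groups vanish when $|j|\gg0$, so they vanish for all $j$.
\end{proof}

\begin{proposition}\label{prop:restriction}
A bundle $F$ on $X$ is modifying if and only if $F|_S$ is. In that case restriction is a bijection from the members of $F$ to those of $F|_S$, and it commutes with left and right mutations.
\end{proposition}

\begin{proof}
The first claim is Lemma \ref{lem:ACM}. The lemma also shows that
\[
\Hom_X(A,B)\to\Hom_S(A|_S,B|_S)
\]
is surjective for $A,B\in\gen F$. So if $A$ is indecomposable then $\End(A|_S)$ is local. If $A$ and $B$ are indecomposable with isomorphic restrictions, lift an isomorphism and its inverse. The composite of the lifts is not nilpotent, so it is invertible and $A\cong B$.

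By the same surjectivity, approximations restrict to approximations. Finally, short exact sequences of bundles stay exact on $S$.
\end{proof}

\subsection{The standard NCCR}\label{sec:standard}
The del Pezzo manifolds with $d\geq5$ were classified by Fujita and Iskovskikh \cite{Fu}. We list them together with a sequence of $r=\rho+1$ bundles and the slopes of their restrictions to $S$.
\[
\begin{array}{c|l|l|l}
d&X&E_1,\dots,E_r&\text{slopes}\\ \hline
5&\text{linear section of }\Gr(2,5),\ 3\leq n\leq6&\cO,\ \cU^\vee&0,\ 5/2\\
6&\PP^2\times\PP^2\text{ or }\PP(T_{\PP^2})&\cO,\ \cO(h),\ \cO(2h)&0,\ 3,\ 6\\
6&\PP^1\times\PP^1\times\PP^1&\cO,\ \cO(f_1),\ \cO(f_2),\ \cO(f_1+f_2)&0,\ 2,\ 2,\ 4\\
7&\Bl_p\PP^3&\cO,\ \cO(h),\ \cO(2h)&0,\ 3,\ 6\\
8&\PP^3&\cO,\ \cO(H/2)&0,\ 4
\end{array}
\]
Here $\cU$ is the tautological subbundle. For $d=6,7$ the variety $X$ is a $\PP^{n-2}$-bundle over a surface $Z$, and $H$ has degree one on the fibres. In the second and fourth rows $Z=\PP^2$, and $h$ is the pullback of a line. In the third row $f_1,f_2,f_3$ are the pullbacks of a point from the three factors, and $Z$ is the product of the first two.

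Put $a=n-1\geq2$. In every case
\begin{equation}\label{eq:lefschetz}
\bigl(E_1,\dots,E_r,\ E_1(1),\dots,E_r(1),\ \dots,\ E_1(a-1),\dots,E_r(a-1)\bigr)
\end{equation}
is a full exceptional collection on $X$. For $d=5$ this is \cite[\S6.1]{Ku}. For $d=6,7$ it is the projective bundle formula \cite{Or}, and for $d=8$ it is Beilinson's theorem. The next proposition is essentially known, but we need it in all cases and give a uniform proof.

\begin{proposition}\label{prop:standard}
The bundle $F_0=E_1\oplus\dots\oplus E_r$ is an NCCR bundle on $X$.
\end{proposition}

\begin{proof}
The Koszul resolution of $\cO_S$ involves only $\cO(-j)$ with $0\leq j\leq a-1$. By the semiorthogonality of \eqref{eq:lefschetz}, the bundles $A_i=E_i|_S$ therefore form an exceptional collection. Extend the sequence by $A_{i+r}=A_i(1)$. Its slopes are non-decreasing, and by Serre duality any $r$ consecutive terms form an exceptional collection. So Theorem \ref{thm:KO}(3) gives $\Ext^1(A_i,A_l)=0$ for $|l-i|<r$.

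If $l\geq i+r$ then $\Ext^1_C(A_i|_C,A_l|_C)=0$, because both bundles are stable and the second has the larger slope. Hence $\Ext^1(A_i,A_{l-r})\to\Ext^1(A_i,A_l)$ is surjective, and the vanishing extends to all $l\geq i$. The case $l\leq i-r$ follows from $\Ext^1(A_i,A_l)=\Ext^1(A_{l+r},A_i)^*$. Thus $F_0|_S$ is modifying, and so is $F_0$.

Let $\Lambda=\bigoplus_j\Hom(F_0,F_0(j))$. By \eqref{eq:lefschetz} we have $\Lambda_{-1}=0$, hence $\Lambda_{<0}=0$. By Serre duality $\Ext^n(F_0,F_0(j))=0$ for $j>-a$. So the sum $T$ of the bundles in \eqref{eq:lefschetz} satisfies $\Ext^{>0}(T,T\otimes\omega_X^{-j})=0$ for all $j\geq0$. Its pullback to the total space of $\omega_X$ is then a tilting bundle, whose endomorphism algebra has finite global dimension.

This algebra is the matrix algebra $(\bigoplus_{j\in\ZZ}\Lambda_{l-i+aj})_{0\leq i,l<a}$, whose modules are the $\ZZ/a$-graded $\Lambda$-modules. Hence the graded simple $\Lambda$-modules have finite projective dimension, and the completion of $\Lambda$ has finite global dimension.
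\end{proof}

\section{Symmetric helices}

\subsection{The symmetry group}

\begin{lemma}\label{lem:group}
There is a subgroup $G\subset\Aut(S)$ with the following properties.
\begin{enumerate}
\item Restriction identifies $\Pic X$ with $(\Pic S)^G$.
\item The representation $(\Pic S/\Pic X)\otimes\CC$ is irreducible and non-trivial.
\item There is a helix $P_0$ whose members are permuted by $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d=5$ take $G=\Aut(S)\cong\mathfrak S_5$. It acts on $K_S^\perp$ as the Weyl group of type $A_4$, which gives (1) and (2). For $P_0$ take the three-block collection of \cite{KN}. It consists of $\cO$, the exceptional bundle of rank two with $c_1=H$, and the pullbacks of $\cO_{\PP^2}(1)$ under the five contractions $S\to\PP^2$. The slopes are $0$, $5/2$ and $3$.

For $d=8$ we have $S=\PP^1\times\PP^1$. Let $G$ exchange the factors, and let $P_0$ be given by $(\cO,\cO(1,0),\cO(0,1),\cO(1,1))$.

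For $d=6,7$ the map $S\to Z$ has degree one. So it is the blow-up of two or three points of $\PP^2$, or of two points of $\PP^1\times\PP^1$, in general position. Let $e_1,\dots,e_k$ be the exceptional curves. Let $G$ consist of the automorphisms of $Z$ that preserve the set of blown-up points and act trivially on $\Pic Z$. It induces all permutations of the $e_i$. Hence
\[
(\Pic S)^G=\Pic Z\oplus\ZZ(e_1+\dots+e_k)=\Pic Z\oplus\ZZ H=\Pic X,
\]
and the representation in (2) is the standard representation of $\mathfrak S_k$. By the blow-up formula \cite{Or} the collection $(\cO,\cO(e_1),\dots,\cO(e_k),E_2|_S,\dots,E_r|_S)$ is full and exceptional. Its slopes are non-decreasing and lie in $[0,d]$, so it gives $P_0$.
\end{proof}

\begin{definition}
A helix $P$ is \emph{symmetric} if $G$ permutes its members. Its \emph{fixed part} $P^\fix$ is the sum of the members fixed by $G$.
\end{definition}

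The group $G$ preserves slopes, so every orbit lies in a single block. By Theorem \ref{thm:KO}(2), an exceptional bundle is fixed by $G$ if and only if its first Chern class lies in $\Pic X$.

\begin{lemma}\label{lem:orbits}
A symmetric helix has exactly $\rho+1$ fixed members, and its other members form a single orbit.
\end{lemma}

\begin{proof}
The members with slopes in $[0,d)$ give a basis of $K_0(S)_\CC$ which is permuted by $G$. On the other hand, the Chern character and Lemma \ref{lem:group} give $K_0(S)_\CC\cong\CC^{\rho+2}\oplus V$, where $G$ acts trivially on the first summand and $V$ is irreducible and non-trivial. So there are $\rho+2$ orbits. Each orbit with more than one element contributes a non-trivial constituent, so there is exactly one such orbit.
\end{proof}

\subsection{Symmetric completions}

\begin{proposition}\label{prop:completion}
Let $E$ be a modifying bundle on $S$ whose members all have first Chern class in $\Pic X$. Then $E\in\gen{P^\fix}$ for some symmetric helix $P$.
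\end{proposition}

\begin{proof}
By Theorem \ref{thm:KO} the members of $E$ are exceptional and fixed by $G$. We may assume $g^*P_0\cong P_0$ for all $g\in G$. Put $\Lambda=\End(M(P_0))$.

Since $\widehat{R_S}$ has dimension three, \cite[Theorem 4.17]{IW} applies. It says that $\Hom(M(P_0),-)$ identifies the modifying $\widehat{R_S}$-modules with the reflexive $\Lambda$-modules of projective dimension at most one that have no self-extensions. Let $T$ correspond to $M(E)$. Following \cite{IW}, we choose generators of $\Ext^1_\Lambda(T,\Lambda)$ and form the Bongartz extension
\[
0\to\Lambda\to T'\to T^{\oplus m}\to0.
\]
Then $T\oplus T'$ is a reflexive tilting module. It corresponds to a modifying module $M(P)$ whose endomorphism ring is derived equivalent to $\Lambda$. So $P$ is an NCCR bundle, hence a helix by Theorem \ref{thm:helix}, and $E\in\gen P$.

The category $\add(T\oplus T')$ consists of the Ext-projective objects in the category of finitely generated modules $L$ with $\Ext^1_\Lambda(T,L)=0$. Thus $\gen P$ is determined by $P_0$ and $E$ alone. Both are $G$-invariant, so $P$ is symmetric.
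\end{proof}

\subsection{Lifting mutations}

\begin{definition}
A symmetric helix $P$ is \emph{reachable} if $\gen{P^\fix}=\gen{F|_S}$ for an NCCR bundle $F$ on $X$ which is connected to $F_0$.
\end{definition}

\begin{proposition}\label{prop:lifting}
Let $P$ be a symmetric helix and let $P'$ be its mutation at a fixed member. Then $P'$ is symmetric, and it is reachable if and only if $P$ is.
\end{proposition}

\begin{proof}
Mutation commutes with automorphisms, so $P'$ is symmetric and its new member is fixed. Since mutation on $S$ is an involution, it suffices to prove one implication.

Assume $\gen{P^\fix}=\gen{F|_S}$ with $F$ connected to $F_0$. By Proposition \ref{prop:restriction} we may write
\[
F=N\oplus A,\qquad P=N|_S\oplus A|_S\oplus B,
\]
where $A|_S$ is the member being mutated and $B$ is the sum of the members that are not fixed. Here $N\neq0$, since $\rho+1\geq2$.

The group $G$ fixes $A|_S$ and acts transitively on the members of $B$. So if one member of $B$ has an arrow to $A|_S$, then all of them do. As there are no $2$-cycles, either there is no arrow from $B$ to $A|_S$, or there is no arrow from $A|_S$ to $B$.

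In the first case the minimal right approximation of $A|_S$ by $\gen{N|_S\oplus B}$ has its source in $\gen{N|_S}$. It is therefore also a right approximation by $\gen{N|_S}$, and $(P')^\fix$ is the right mutation of $F|_S$ at $A|_S$. By Proposition \ref{prop:restriction} this is the restriction of the right mutation of $F$ at $A$. In the second case the same argument applies with left mutations.
\end{proof}

\begin{corollary}\label{cor:block}
A block mutation of a symmetric helix $P$ is symmetric, and it is reachable if and only if $P$ is.
\end{corollary}

\begin{proof}
A block is a union of orbits. First mutate at its fixed members one at a time, using Proposition \ref{prop:lifting}. If the block contains the non-trivial orbit, then mutate at all members of that orbit. The result is symmetric and still contains the previous $\rho+1$ fixed members. By Lemma \ref{lem:orbits} this last step does not change the fixed part.
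\end{proof}

\section{Symmetric helices of small rank}\label{sec:small}

\begin{theorem}\label{thm:reachable}
Every symmetric helix is reachable.
\end{theorem}

By Corollary \ref{cor:block} it is enough to consider a symmetric helix $P$ of the form given in Theorem \ref{thm:NV}. We go through the cases.

\subsection{Picard number one}
Let $d=8$. The two fixed members are distinct elements of $\Pic X/\ZZ H\cong\ZZ/2$, so $\gen{P^\fix}=\gen{F_0|_S}$.

Let $d=5$. There are seven members, so the non-trivial orbit has five. It lies in one block, and therefore the fixed members are a line bundle and a bundle $E$ of rank two. Their first Chern classes are multiples of $H$. After twisting, the line bundle is $\cO$ and $c_1(E)\in\{0,H\}$. Now
\[
1=\chi(E,E)=4+c_1(E)^2-4c_2(E)
\]
rules out $c_1(E)=0$. By Theorem \ref{thm:KO}(2) we get $E\cong\cU^\vee|_S$, and again $\gen{P^\fix}=\gen{F_0|_S}$.

\subsection{A distance bound}
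From now on $d\in\{6,7\}$. The fixed members are line bundles, so they form a subset $\Sigma\subset\Pic X/\ZZ H\cong\Pic Z$ with $\rho+1$ elements. Intersection numbers on $S$ define a positive definite quadratic form
\[
q(D)=(H\cdot D)^2/d-D^2
\]
on this lattice. We claim that
\begin{equation}\label{eq:bound}
q(D_2-D_1)\leq2\qquad\text{for all }D_1,D_2\in\Sigma.
\end{equation}
Indeed, two distinct members can be represented by an exceptional pair whose difference $D$ has degree $x=H\cdot D\in[0,d]$. Then $\chi(\cO(-D))=0$ gives $D^2=x-2$, and so $q(D)=2-x(d-x)/d\leq2$.

\subsection{The case $Z=\PP^2$}
We have $q(h)=9/d-1\geq2/7$, so $q(3h)>2$. By \eqref{eq:bound}, $\Sigma$ consists of three consecutive multiples of $h$. Thus $P^\fix$ is the restriction of the NCCR bundle $F_0\otimes\cO(jh)$ for some $j\in\ZZ$. Mutations commute with tensoring by line bundles, so it suffices to connect $F_0\otimes\cO(h)$ to $F_0$.

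Put $N=\cO(h)\oplus\cO(2h)$. The pullback to $X$ of the Koszul complex on $\PP^2$ splits into two exact sequences
\[
0\to K\to\cO(2h)^{\oplus3}\to\cO(3h)\to0,\qquad
0\to\cO\to\cO(h)^{\oplus3}\to K\to0.
\]
Since $F_0=N\oplus\cO$ is modifying and $n\geq3$, the groups $\Ext^1(N(j),\cO)$, $\Ext^1(N(j),\cO(h))$ and $\Ext^2(N(j),\cO)$ vanish for all $j$. Hence $\Ext^1(N(j),K)=0$ as well. By Remark \ref{rem:criterion}, two right mutations take $N\oplus\cO(3h)$ first to $N\oplus K$ and then to $N\oplus\cO$.

\subsection{The case $Z=\PP^1\times\PP^1$}
In $\Pic X/\ZZ H$ we have $f_1+f_2+f_3=0$ and $q(f_i)=2/3$. So this is the triangular lattice, and we rescale it to make the $f_i$ unit vectors. By \eqref{eq:bound} the four points of $\Sigma$ have mutual distances $1$ or $\sqrt3$. We claim that $\Sigma$ is one of the sets
\[
\Sigma(p,\epsilon)=\{p,\ p+\epsilon_1f_1,\ p+\epsilon_2f_2,\ p+\epsilon_3f_3\},\qquad p\in\Pic X/\ZZ H,\quad\epsilon\in\{\pm1\}^3.
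\]
Such a set consists of $p$ and three of its six neighbours. These are either consecutive, giving a rhombus, or alternating, giving a tripod.

Four points in a plane are never equidistant, so in suitable Euclidean coordinates $\Sigma$ contains $(0,0)$ and $(1,0)$. The other lattice points within distance $\sqrt3$ of both are $(x,\pm\sqrt3/2)$ with $x\in\{-1/2,1/2,3/2\}$. Two of these are within distance $\sqrt3$ of each other only if they are horizontal neighbours or mirror images. Each such pair completes a rhombus or a tripod, which proves the claim.

Let $F(p,\epsilon)$ be the sum of line bundles on $X$ representing the points of $\Sigma(p,\epsilon)$. Up to tensoring by a line bundle, a rhombus gives the bundle $F_0$ for one of the three projections $X\to\PP^1\times\PP^1$. Any two points of a tripod lie in a rhombus. Hence all the $F(p,\epsilon)$ are modifying. Now apply Remark \ref{rem:criterion} and its dual to
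\[
0\to\cO(p-f_i)\to\cO(p)^{\oplus2}\to\cO(p+f_i)\to0.
\]
This shows that changing the sign $\epsilon_i$ is a mutation. So for fixed $p$ the eight bundles $F(p,\epsilon)$ are NCCR bundles, and they are connected to each other.

Finally, if $p$ and $p'$ are neighbours, then the rhombus with short diagonal $\{p,p'\}$ is both of the form $\Sigma(p,\epsilon)$ and of the form $\Sigma(p',\epsilon')$. So every $F(p,\epsilon)$ is connected to $F_0$. This completes the proof of Theorem \ref{thm:reachable}.\qed

\section{Classification and connectedness of NCCRs}

\begin{proposition}\label{prop:summand}
For every modifying bundle $E$ on $X$ there is an NCCR bundle $F$, connected to $F_0$, such that $E\in\gen F$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:restriction} the bundle $E|_S$ is modifying, and its members are restricted from $X$. By Proposition \ref{prop:completion} we have $E|_S\in\gen{P^\fix}$ for a symmetric helix $P$. By Theorem \ref{thm:reachable}, $\gen{P^\fix}=\gen{F|_S}$ for an NCCR bundle $F$ connected to $F_0$. Then $(F\oplus E)|_S$ is modifying, and hence so is $F\oplus E$. Lemma \ref{lem:maximal} gives $E\in\gen F$.
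\end{proof}

\begin{theorem}\label{thm:connected}
Let $X$ be a del Pezzo manifold of dimension at least three and of any degree. Any two modules giving NCCRs of $\widehat{R_X}$ are connected, up to additive closure, by mutations at indecomposable summands.
\end{theorem}

\begin{proof}
If $d\leq4$ then $R_X$ is a weighted complete intersection \cite{Fu}. By \cite{Ce}, a vector bundle on the punctured spectrum of a local complete intersection of dimension at least four is free if its endomorphism module has depth at least four. So all modifying modules are free and there is nothing to prove.

Let $d\geq5$. By Proposition \ref{prop:dictionary} a module giving an NCCR is $M(E)$ for an NCCR bundle $E$. Take $F$ as in Proposition \ref{prop:summand}. Applying Lemma \ref{lem:maximal} to $E$ gives $\gen E=\gen F$, so $E$ is connected to $F_0$.
\end{proof}

\begin{theorem}\label{thm:classification}
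Assume $d\geq5$. Sending $M(E)$ to the set of members of $E|_S$ is a bijection from modifying $\widehat{R_X}$-modules, up to additive closure, to non-empty sets of members of a helix that have first Chern class in $\Pic X$. Every modifying module is a summand of a module giving an NCCR. It gives an NCCR itself if and only if it has $\rho+1$ non-isomorphic indecomposable summands.
\end{theorem}

\begin{proof}
The map is well defined by Propositions \ref{prop:dictionary}, \ref{prop:restriction} and \ref{prop:completion}. It is surjective by Proposition \ref{prop:completion} and Theorem \ref{thm:reachable}. If $\gen{E|_S}=\gen{E'|_S}$, then $E\oplus E'$ is modifying and restriction is injective on its members, so $\gen E=\gen{E'}$.

Let $F$ be as in Proposition \ref{prop:summand}. It has $\rho+1$ members, since $F_0$ does. By Lemma \ref{lem:maximal}, $E$ is an NCCR bundle if and only if $\gen E=\gen F$. This gives the remaining claims.
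\end{proof}

\begin{corollary}\label{cor:four}
Let $L$ be an ample divisor on a smooth projective threefold $X$, and let $R$ be the completion of $\bigoplus_{j\geq0}H^0(X,\cO(jL))$. If $R$ is Gorenstein and terminal, then all NCCRs of $R$ are connected by mutations.
\end{corollary}

\begin{proof}
Since $R$ is Gorenstein, $-K_X=aL$ for an integer $a$. The zero section of the total space of $\cO(-L)$ has discrepancy $a-1$, so $a\geq2$. For $a=2$ we apply Theorem \ref{thm:connected}. For $a\geq3$ the Kobayashi--Ochiai theorem shows that $R$ is regular or a quadric hypersurface. Then all modifying modules are free by \cite{Ce}.
\end{proof}

\end{document}
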